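\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A nonsingular and invertible generalized Darboux
transformation for the periodic KPII equation with self-consistent
sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real KPII equation with self-consistent sources is studied for
potentials that are periodic in $x$ and only bounded in $y$. As a limit
of $N$-times repeated binary Darboux transformations we construct a
transformation, given by a Fredholm determinant, which preserves
periodicity and contains two arbitrary functions of $t$ for each added
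source. We prove that the determinant never vanishes, that the
transformation is a bijection between solutions with $m$ and $m+N$
prescribed sources, and that it produces from the source-free equation
every periodic solution whose sources have no zeros. The doubly periodic
Cauchy problem with such sources is thereby solved globally in time for
arbitrary smooth data.
\end{abstract}

\section{Introduction}

The KP equation with self-consistent sources was introduced by Mel'nikov
as a model of the interaction between long and short waves
\cite{M87,M89}. Its KPII version (KPIIESCS) of degree $m$ is
\begin{subequations}\label{kp}
\begin{gather}
\Big[u_t+6uu_x+u_{xxx}+8\sum_{j=1}^m(\Phi_j\Psi_j)_x\Big]_x+3u_{yy}=0,\\
\Phi_{j,y}=\Phi_{j,xx}+u\Phi_j,\qquad
\Psi_{j,y}=-\Psi_{j,xx}-u\Psi_j .
\end{gather}
\end{subequations}
Its solitons were obtained by the Hirota method in \cite{DCZ}. Xiao and
Zeng \cite{XZ} replaced the constant in the binary Darboux transformation
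by a function of time, and showed that
\begin{equation}\label{xz}
u\mapsto u+2\partial_x^2\ln\det\Big(\delta_{ij}C_i(t)
+\int\psi_i\phi_j\rd x\Big)_{i,j=1}^N
\end{equation}
raises the degree from $m$ to $m+N$. A Wronskian version was given in
\cite{LLJZ}, and Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM}
allowed an arbitrary matrix function $C(t)$.

These formulas produce special solutions, which may have poles. They are
also unsuited to periodic waves. For positive Bloch functions
$\psi,\phi$, the function $C(t)+\int\psi\phi\rd x$ gives a periodic
potential only when $C=0$, and then no source is added. For the periodic
problem, Grinevich and Taimanov \cite{GT} constructed solutions from
curves of finite genus with double points and showed that the Floquet
multipliers are conserved. The periodic KdV equation with a source was
integrated by the inverse spectral method in \cite{KY}. To our knowledge,
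no solution formula or global existence theorem has been given for
(\ref{kp}) with general periodic data.

In this paper we give both, for sources without zeros. To each real
measure $\mu$ with compact support we attach a Darboux transformation
$D_\mu u=u+2\partial_x^2\ln\tau_\mu$. It acts on all smooth potentials
that are periodic in $x$ and bounded with their derivatives. No smallness,
analyticity or finite-gap assumption is made, and neither decay nor
periodicity in $y$ is required. If $\mu$ depends suitably on $t$, then
$D_\mu$ takes degree $m$ to degree $m+N$, as (\ref{xz}) does. It has
three further properties.
\begin{itemize}
\item It is nonsingular for every choice of its $2N$ arbitrary functions.
\item It is invertible, with inverse $D_{-\mu}$.
\item It is complete: every periodic solution with zero-free sources is
the transform of a source-free solution with the same initial value.
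\end{itemize}

Several ingredients come from earlier work. The kernel $\Omega$ below is
the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov \cite{GO},
called the Cauchy--Jost function in \cite{BPP}. Our determinant is of
Segal--Wilson type \cite{SW}. The plan of proving its nonnegativity by
rational approximation and then excluding zeros is due to Kotani, who
carried it out for KdV by means of Weyl functions \cite{K,KKZ}. Also for
KdV, commuting Darboux transformations and their infinitesimal versions
were studied by McKean \cite{McK}, and the corresponding flows are those
of Killip and Vi\c{s}an \cite{KV}. The uniqueness of positive Bloch
functions is a form of Sinai's result on the forced Burgers equation
\cite{Si}.

Section 2 treats positive Bloch functions and a single binary Darboux
transformation. Section 3 identifies the periodic sources and shows that
this transformation preserves the equation. In Section 4 we repeat it $N$
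times and let $N\to\infty$. The main theorems and two examples are in
Section 5.

\section{The binary Darboux transformation for periodic potentials}

We write $\partial=\partial_x$ and
$\av f=\frac1{2\pi}\int_0^{2\pi}f\rd x$. Let $\B$ be the space of real
smooth functions on $\R^2$ that are $2\pi$-periodic in $x$ and bounded
together with all derivatives. A family $u(t)$ in $\B$ is {\it smooth in
$\B$} if all its derivatives in $x,y,t$ exist and are bounded when $t$
ranges over a compact interval.

A function is {\it Bloch with exponent $k$} if
$f(x+2\pi,y)=e^{2\pi k}f(x,y)$. When $e^{2\pi k}\ne1$, its only Bloch
primitive with the same exponent is
\[
\partial^{-1}f=\frac1{e^{2\pi k}-1}\int_x^{x+2\pi}f\rd x' .
\]
This equals $\int_{-\infty}^xf\rd x'$ for $k>0$ and
$-\int_x^\infty f\rd x'$ for $k<0$, as in \cite{XZ}. By this uniqueness,
no constants of integration occur in identities between such primitives.
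For periodic $f$ with $\av f=0$, the symbol $\partial^{-1}f$ denotes the
primitive of zero mean.

We shall use two standard facts about the equation
\begin{equation}\label{fp}
p_y=p_{xx}+(\beta p)_x,\qquad \beta\in\B,
\end{equation}
for $p$ periodic in $x$. Its evolution preserves $\av p$ and positivity.
Its fundamental solution over a unit interval of $y$ has a uniform
positive lower bound \cite{Ar}. Hence solutions of zero mean decay in
$L^1$ at a uniform exponential rate. This has two consequences.
\begin{itemize}
\item[(A)] A bounded solution on $\R^2$ is zero if $\av p=0$, and is
nonnegative if $\av p>0$. (Write $p=\av p+(p-\av p)$ at $y=-n$, evolve,
and let $n\to\infty$.)
\item[(B)] By Duhamel's formula and the Schauder estimates,
$p\mapsto p_y-p_{xx}-(\beta p)_x$ is an isomorphism between the parabolic
H\"older spaces $C^{2+\gamma}$ and $C^\gamma$, $0<\gamma<1$, of bounded
periodic functions of zero mean.
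\end{itemize}

For $u\in\B$ consider the conjugate pair
\begin{equation}\label{heat}
\phi_y=\phi_{xx}+u\phi,\qquad \psi_y=-\psi_{xx}-u\psi .
\end{equation}
The reflection $(x,y)\mapsto(-x,-y)$ interchanges the two equations. Each
statement about $\phi$ therefore has a counterpart for $\psi$.

\begin{lemma}\label{bloch}
Let $u\in\B$.

{\rm(i)} For each real $k$, the first equation of (\ref{heat}) has a
positive Bloch solution $\phi(k)$ with exponent $k$. It is unique up to a
constant factor, and $h(k)=\phi_x(k)/\phi(k)$ belongs to $\B$.

{\rm(ii)} If $k>k'$, then $\phi(k)/\phi(k')$ is nondecreasing in $x$.

{\rm(iii)} The function $h(k)$ extends holomorphically to a complex
neighbourhood of any compact interval $J$, with all derivatives in $x,y$
uniformly bounded. If $u(t)$ is smooth in $\B$, this holds uniformly on
compact intervals of $t$, and includes the derivatives in $t$.
\end{lemma}

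\pf The periodic function $f=e^{-kx}\phi$ solves
$f_y=f_{xx}+2kf_x+(k^2+u)f$. Over intervals of $y$ with length between
$1$ and $2$, the fundamental solution of this equation on the circle lies
between two positive constants. So a positive solution defined for
$y\ge y_0-2$ has a uniformly bounded ratio $\sup f/\inf f$ on the strip
$y_0-1\le y\le y_0$. Interior estimates then bound all derivatives of
$\ln f$.

Take the solutions that equal $1$ at $y=-n$ and normalize them at the
origin. A subsequence converges to a positive solution on $\R^2$. The
same bounds give $h\in\B$ for every positive solution, and
\begin{equation}\label{burg}
h_y=h_{xx}+(h^2)_x+u_x,\qquad \av h=k .
\end{equation}
The difference of two solutions of (\ref{burg}) satisfies (\ref{fp}),
with $\beta$ equal to their sum. Thus (A) gives uniqueness and (ii).

The linearization of (\ref{burg}) in the unknown $h-k$ is the operator in
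(B), with $\beta=2h$. Near each real point $(k,t)$, the implicit function
theorem gives a solution in $C^{2+\gamma}$ that is holomorphic in $k$ and
smooth in $t$. The Schauder estimates for the differentiated equation
bound its higher derivatives. By uniqueness these local solutions
coincide with $h(k)$ for real $k$, so they fit together.
\epf

An {\it admissible family} for $u$ over $J$ is a pair of solutions
$\phi(k),\psi(k)$ of (\ref{heat}) with exponents $k$ and $-k$, such that
\begin{itemize}
\item both are holomorphic in a neighbourhood of $J$ that does not depend
on $(x,y)$;
\item both are positive for $k\in J$, and $\av{\psi(k)\phi(k)}=1$.
\end{itemize}
Such a family exists. We integrate
$\mathrm d\ln\phi=h\rd x+(h_x+h^2+u)\rd y$, do the same for $\psi$, and
divide $\psi$ by $\av{\psi\phi}$. This mean is independent of $y$ and is
nonzero near $J$.

By Lemma \ref{bloch}(i), two admissible families differ by a {\it gauge
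change} $\phi\to\omega\phi$, $\psi\to\psi/\omega$, where $\omega(k)$ is
holomorphic near $J$ and positive on $J$. The density
\[
\rho(k;u)=\psi(k)\phi(k)>0,\qquad \av{\rho}=1,\qquad k\in\R,
\]
therefore depends only on $k$ and $u$. We keep the neighbourhood inside
the strip $|\mathrm{Im}\,k|<\frac12$ and put
\begin{equation}\label{om}
\Omega(l,k)=\partial^{-1}\big(\psi(l)\phi(k)\big)=\frac1{k-l}+R(l,k).
\end{equation}
The residue of $\Omega$ at $k=l$ is $\av{\psi\phi}=1$. So $R$ is
holomorphic, and $\partial R(k,k)=\rho(k;u)$.

\begin{lemma}\label{step}
Let $a\ne b$ lie in $J$, and put $r(k)=(k-a)/(k-b)$. Then
$(a-b)\Omega(b,a)>0$, and
$\hat u=u+2\partial^2\ln|\Omega(b,a)|$ belongs to $\B$. The functions
\begin{equation}\label{hat}
\begin{aligned}
\hat\phi(k)&=\frac1{r(k)}
 \Big[\phi(k)-\phi(a)\frac{\Omega(b,k)}{\Omega(b,a)}\Big],\\
\hat\psi(l)&=r(l)\Big[\psi(l)-\psi(b)\frac{\Omega(l,a)}{\Omega(b,a)}\Big]
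\end{aligned}
\end{equation}
form an admissible family for $\hat u$ in the same neighbourhood, with
kernel
\begin{equation}\label{hatom}
\hat\Omega(l,k)=\frac{r(l)}{r(k)}
\Big[\Omega(l,k)-\frac{\Omega(l,a)\Omega(b,k)}{\Omega(b,a)}\Big].
\end{equation}
\end{lemma}

\pf The sign of $\Omega(b,a)$ follows from its definition. By Lemma
\ref{bloch}(i), the quotient $\Omega(b,a)/(\psi(b)\phi(a))$ lies in $\B$
and is bounded away from zero. Hence $\hat u\in\B$.

The brackets in (\ref{hat}) solve (\ref{heat}) with potential $\hat u$;
this is the classical binary Darboux transformation \cite{MS}. The
factors $r^{\mp1}$ remove their poles and create no new ones. The right
side of (\ref{hatom}) is Bloch with exponent $k-l$, and its
$x$-derivative is $\hat\psi(l)\hat\phi(k)$. Its residue at $k=l$ is $1$,
so $\av{\hat\psi(k)\hat\phi(k)}=1$.

To prove positivity, let $k\in J\setminus\{a,b\}$. If $b$ lies between
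$a$ and $k$, then $\Omega(b,k)/\Omega(b,a)<0$ and $r(k)>0$, so
$\hat\phi(k)>0$. Otherwise $\Omega(b,k)/\Omega(b,a)$ is an average of
$\phi(k)/\phi(a)$ with positive weight. The average is over $(-\infty,x)$
if $a>b$ and over $(x,\infty)$ if $a<b$. By Lemma \ref{bloch}(ii), the
first bracket in (\ref{hat}) has the sign of $(k-a)(a-b)$, which is the
sign of $r(k)$.

Thus $\hat\phi\ge0$ on $J$, and $\hat\psi\ge0$ by reflection. Because of
the normalization, neither function vanishes identically on a line
$y=\mathrm{const}$. The strong maximum principle shows that both are
positive.
\epf

\section{The binary Darboux transformation for the periodic KPIIESCS}

A real smooth solution of (\ref{kp}) on $\R^2\times I$, where $I$ is an
interval containing $0$, is called {\it periodic} if $u(t)$ is smooth in
$\B$ and each product $\Phi_j\Psi_j$ is $2\pi$-periodic in $x$.

Averaging (\ref{kp}) gives $\av u_{yy}=0$, so $\av u=\bar u(t)$. Replace
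$x$ by $x+6\int_0^t\bar u$ in all three functions, subtract $\bar u$ from
$u$, and multiply $\Phi_j$ and $\Psi_j$ by $e^{-\bar uy}$ and
$e^{\bar uy}$. This leaves (\ref{kp}) unchanged, so from now on we assume
$\av u=0$.

The next lemma requires no growth condition on the sources.

\begin{lemma}\label{src}
Let $u\in\B$, and let $\Phi,\Psi$ be real solutions of (\ref{heat}) on
$\R^2$ without zeros. If $\Phi\Psi$ is $2\pi$-periodic in $x$, then
$\Phi$ and $\Psi$ are constant multiples of $\phi(\kappa)$ and
$\psi(\kappa)$ for some real $\kappa$.
\end{lemma}

\pf We may assume $\Phi,\Psi>0$. Put $h=\Phi_x/\Phi$, $h^*=\Psi_x/\Psi$
and $\sigma=\ln\Phi(x+2\pi,y)-\ln\Phi(x,y)$. The shift of $x$ by $2\pi$
changes $\ln\Psi$ by $-\sigma$. Comparing the equations for $\ln\Phi$ and
$\ln\Psi$ with their shifts gives
\[
\sigma_y=\sigma_{xx}+2h\sigma_x+\sigma_x^2,\qquad
\sigma_y=-\sigma_{xx}-2h^*\sigma_x+\sigma_x^2 .
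\]
Hence $(\Phi\Psi\sigma_x)_x=0$, so $p=\sigma_x$ is periodic. It satisfies
\[
p_y=p_{xx}+2(hp)_x+(p^2)_x .
\]
The shift fixes $p$ and replaces $h$ by $h+p$. Therefore $(p^2)_x=0$,
that is, $p=p(y)$. The equation becomes $p'=2h_xp$. Since
$\av{h_x}=p/2\pi$, averaging gives $p'=p^2/\pi$. The only solution of
this equation on the whole line is $p=0$. So $\sigma$ is constant, and
Lemma \ref{bloch}(i) applies.
\epf

Let $\mathbf s=(c_j,\kappa_j)_{j=1}^m$ be a list of smooth real functions
on $I$. We say that $u$ is a {\it solution of type} $\mathbf s$ if it is
smooth in $\B$, has zero mean, and satisfies
\begin{equation}\label{type}
\Big[u_t+6uu_x+u_{xxx}
+8\sum_{j=1}^mc_j(t)\,\partial\rho(\kappa_j(t);u)\Big]_x+3u_{yy}=0 .
\end{equation}
Such a function gives a periodic solution of (\ref{kp}), with
\begin{equation}\label{sources}
\Phi_j=\phi(\kappa_j),\qquad \Psi_j=c_j\psi(\kappa_j).
\end{equation}
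Conversely, by Lemma \ref{src} every periodic solution with zero-free
sources has this form, up to factors $\lambda_j(t)$ and $1/\lambda_j(t)$
in $\Phi_j$ and $\Psi_j$. Its type is smooth, because
$c_j=\av{\Phi_j\Psi_j}$ and
$e^{2\pi\kappa_j}=\Phi_j(2\pi,0,t)/\Phi_j(0,0,t)$.

\begin{theorem}\label{one}
Let $u$ be a solution of type $\mathbf s$, and let $a\ne b$ be real
numbers different from all $\kappa_j(t_0)$. Then the potential $\hat u$
of Lemma \ref{step} is a solution of type $\mathbf s$ for $t$ near $t_0$.
\end{theorem}

\pf With the sources (\ref{sources}) and $w=\partial^{-1}u_y$, put
\[
M=-4\partial^3-6u\partial-3(u_x+w)
+4\sum_{j=1}^m\Phi_j\partial^{-1}\Psi_j .
\]
Integrating (\ref{type}) once, and noting that every term has zero mean,
we get
\[
u_t+6uu_x+u_{xxx}+8\sum_{j=1}^m(\Phi_j\Psi_j)_x+3w_y=0 .
\]
This is the condition for $\partial_t-M$ to commute with
$\partial_y-\partial^2-u$ on Bloch functions of exponent $a$.

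Let $\phi=\phi(a)$. Then $\phi_t-M\phi$ solves the first equation of
(\ref{heat}). The quotient $q=(\phi_t-M\phi)/\phi$ is periodic. Its
derivative $q_x$ is bounded by Lemma \ref{bloch}, and solves (\ref{fp})
with $\beta=2h(a)$. By (A) we have $q_x=0$, and hence $q=q(t)$. After
multiplication by a function of $t$, therefore, $\phi(a)$ satisfies
$\phi_t=M\phi$. In the same way $\psi(b)$ satisfies $\psi_t=-M^*\psi$.
These factors do not affect $\hat u$.

We now use Theorem 3.3 of \cite{XZ} with $C\equiv0$. It states that if
$\phi$ and $\psi$ solve these conjugate Lax pairs and
$\Omega=\partial^{-1}(\psi\phi)$, then
\[
u+2\partial^2\ln\Omega,\qquad
\Phi_j-\frac{\phi\,\partial^{-1}(\psi\Phi_j)}{\Omega},\qquad
\Psi_j-\frac{\psi\,\partial^{-1}(\Psi_j\phi)}{\Omega}
\]
solve (\ref{kp}) with the same $m$. By (\ref{hat}), the new sources are
$r(\kappa_j)\hat\phi(\kappa_j)$ and $c_j\hat\psi(\kappa_j)/r(\kappa_j)$.
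Their product is $c_j\rho(\kappa_j;\hat u)$. Finally, $\hat u$ has zero
mean, and it is smooth in $\B$ by Lemma \ref{bloch}(iii).
\epf

\section{The $N$-times repeated transformation and its limit}

Fix $u\in\B$ and an admissible family over $J$. For $2N$ distinct points
$a_j,b_j\in J$, define
\begin{equation}\label{rat}
g(k)=\prod_{j=1}^N\frac{k-a_j}{k-b_j},\qquad
\tau(g)=\frac{\det\big(\Omega(b_i,a_j)\big)}
{\det\big((a_j-b_i)^{-1}\big)} .
\end{equation}

\begin{lemma}\label{nfold}
We have $\tau(g)>0$. The steps of Lemma \ref{step} with the pairs
$(a_j,b_j)$ lead to the potential $u+2\partial^2\ln\tau(g)$. The
resulting admissible family has the following properties.

{\rm(i)} As a function of $k$, $g\hat\phi-\phi$ is a linear combination
of the $\Omega(b_i,k)$.

{\rm(ii)} If $g'$ is another function of the form (\ref{rat}), with new
points, then $\tau(gg')=\tau(g)\hat\tau(g')$, where $\hat\tau$ is built
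from $\hat\Omega$.
\end{lemma}

\pf For $N=1$, take the Schur complement of the entry $(b,a)$ in both
determinants defining $\tau(rg')$. Formula (\ref{hatom}) and the identity
\[
\frac1{k-l}-\frac{a-b}{(a-l)(k-b)}=\frac{r(k)}{r(l)}\,\frac1{k-l}
\]
give $\tau(rg')=\tau(r)\hat\tau(g')$. All assertions now follow from
Lemma \ref{step} by induction on $N$.
\epf

To let $N\to\infty$ we need a formula whose size does not depend on $N$.
Let $\Gamma$ be a positively oriented ellipse around $J$ that lies, with
its interior, in the domain of the family. Write
$L^2(\Gamma)=H_+\oplus H_-$, with projections $P_\pm$. Functions in $H_+$
are holomorphic inside $\Gamma$, and those in $H_-$ are holomorphic
outside and vanish at infinity. Put
\[
(\mathcal Rf)(k)=\frac1{2\pi i}\oint_\Gamma f(l)R(l,k)\rd l,
\qquad Q=P_+-\mathcal R .
\]
The operator $\mathcal R$ has a smooth kernel and so is of trace class.
It maps into $H_+$ and vanishes on $H_+$. Hence $Q$ is a projection onto
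$H_+$. By (\ref{om}), $Q\,\Omega(b,\cdot)=0$ for $b$ inside $\Gamma$.

Let $g$ be holomorphic and zero-free on and outside $\Gamma$, with
$g(\infty)=1$. On $H_+$ define
\begin{equation}\label{fred}
T_g=Qg,\qquad C_g=gP_-g^{-1},\qquad \tau(g)=\det(I+\mathcal RC_g).
\end{equation}
With respect to $\mathrm dl/2\pi i$, the kernel of $C_g$ is
\[
C_g(k,l)=\frac{g(k)/g(l)-1}{k-l}.
\]
It plays the role that the functions $C_i(t)$ play in (\ref{xz}). Since
$g^{\pm1}H_-=H_-$, the operator $P_+g^{-1}$ is invertible on $H_+$, with
inverse $P_+g$. Moreover
\begin{equation}\label{fact}
I+\mathcal RC_g=T_gP_+g^{-1}.
\end{equation}
Thus $T_g$ is invertible exactly when $\tau(g)\ne0$. The determinant is a
holomorphic function of $g|_\Gamma$ in the uniform norm. It is smooth in
$x,y$, and in $t$ when the family is.

\begin{lemma}\label{same}
For $g$ as in (\ref{rat}), the two definitions of $\tau(g)$ agree, and
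$T_g\hat\phi=\phi$.
\end{lemma}

\pf The range of $C_g$ lies in the span of the functions $(k-b_i)^{-1}$.
Since $f-C_gf=gP_+g^{-1}f$ vanishes at each $a_j$, the function $C_gf$ is
the element of this span that interpolates $f$ at the points $a_j$. Also
$\mathcal R(k-b_i)^{-1}=R(b_i,k)$. On this span, therefore,
$I+C_g\mathcal R$ has the matrix
\[
I+\big(R(b_i,a_j)\big)\big((a_j-b_i)^{-1}\big)^{-1}.
\]
Its determinant is the quotient in (\ref{rat}). The second assertion
follows on applying $Q$ to Lemma \ref{nfold}(i).
\epf

For a finite real measure $\mu$ with compact support in the interior of
$J$, put
\begin{equation}\label{gmu}
g_\mu(k)=\exp\int\frac{\mathrm d\mu(\kappa)}{\kappa-k},\qquad
\tau_\mu=\tau(g_\mu).
\end{equation}
Approximate $\mu$ weakly by measures $\sum_j\varepsilon_j\delta_{b_j}$
with $\sum_j|\varepsilon_j|$ bounded and $\max_j|\varepsilon_j|\to0$, and
set $a_j=b_j+\varepsilon_j$. After small displacements, all these points
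are distinct and avoid any given finite set. Since
\[
\ln\frac{k-a_j}{k-b_j}=\frac{\varepsilon_j}{b_j-k}+O(\varepsilon_j^2),
\]
we obtain functions $g_n$ of the form (\ref{rat}) that converge to
$g_\mu$ uniformly on $\Gamma$. Consequently
\begin{equation}\label{lim}
\tau(g_n)\to\tau_\mu\quad
\text{locally uniformly, with all derivatives in }x,y,t .
\end{equation}

It follows that $\tau_\mu\ge0$, and that $\tau_\mu$ does not depend on
$J$ or $\Gamma$. A gauge change multiplies (\ref{rat}) by
$\prod_j\omega(a_j)/\omega(b_j)$, so it multiplies $\tau_\mu$ by the
constant $\exp\int(\ln\omega)'\rd\mu$. The shift $x\to x+2\pi$ is the
gauge change $\omega=e^{2\pi k}$. Hence $\tau_\mu$ is Bloch with exponent
$\mu(\R)$.

\begin{theorem}\label{pos}
For every $u\in\B$ and every $\mu$, we have $\tau_\mu>0$ on $\R^2$.
\end{theorem}

\pf Suppose that $\tau_\mu=0$ at some point, and work at that point with
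$g=g_\mu$. We shall find a nearby measure with a negative determinant.

By (\ref{fact}), $T_g$ is a Fredholm operator of index zero whose kernel
has dimension $d\ge1$. Let $\chi_1,\dots,\chi_d$ be a basis of the
kernel. Let $\Lambda_1,\dots,\Lambda_d$ be a basis of the bounded
functionals on $H_+$ that vanish on the range. For $\kappa$ inside
$\Gamma$ put
\[
\chi_n^*(\kappa)=\Lambda_n\Big(Q\frac{g(k)}{k-\kappa}\Big).
\]

These holomorphic functions are linearly independent. Indeed, suppose
that a combination $\Lambda$ of the $\Lambda_n$ gives the zero function.
The functions $(k-\kappa)^{-1}$ span a dense subspace of $H_-$, so
$\Lambda$ vanishes on $QgH_-$. It also vanishes on $QgH_+$. Hence it
vanishes on $QgL^2(\Gamma)=H_+$, and $\Lambda=0$.

The determinants $\det\chi_j(\kappa_i)$ and $\det\chi_n^*(\kappa_i)$ are
thus nonzero analytic functions of $\kappa_1,\dots,\kappa_d$. Choose
interior points $\kappa_i$ of $J$ at which neither vanishes. For real
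$s=(s_1,\dots,s_d)$, let $g_s$ correspond to the measure
$\mu+\sum_is_i\delta_{\kappa_i}$, so that
\[
g_s=g\Big(1-\sum_i\frac{s_i}{k-\kappa_i}\Big)+O(|s|^2).
\]
The function $(\chi_j(k)-\chi_j(\kappa_i))/(k-\kappa_i)$ lies in $H_+$,
and $\Lambda_n$ vanishes on $QgH_+$. Therefore
\begin{equation}\label{first}
\Lambda_n(T_{g_s}\chi_j)
=-\sum_{i=1}^d s_i\,\chi_j(\kappa_i)\chi_n^*(\kappa_i)+O(|s|^2).
\end{equation}

Write the operator $T_{g_s}P_+g_s^{-1}$ in blocks adapted to its kernel
and range at $s=0$. The kernel has the basis $P_+g\chi_j$, and
$P_+g_s^{-1}P_+g\chi_j=\chi_j+O(|s|)$. The block complementary to the
kernel is invertible, and the off-diagonal blocks are $O(|s|)$. So the
$d\times d$ Schur complement is the matrix (\ref{first}), up to
$O(|s|^2)$. With a constant $c\ne0$, this gives
\[
\tau(g_s)=c\,s_1\cdots s_d\,\det\chi_j(\kappa_i)\,
\det\chi_n^*(\kappa_i)+O(|s|^{d+1}).
\]
The leading term changes sign with $s_1$. This contradicts
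$\tau(g_s)\ge0$.
\epf

We can now define
\begin{equation}\label{D}
D_\mu u=u+2\partial^2\ln\tau_\mu .
\end{equation}
This function does not depend on the choice of admissible family. It is
periodic in $x$ and has the same mean as $u$. The map $D_\mu$ commutes
with translations in $x$ and $y$.

\begin{theorem}\label{group}
{\rm(i)} $D_\mu$ maps $\B$ into $\B$. If $u(t)$ is smooth in $\B$, the
supports of $\mu(t)$ are locally bounded, and $g_{\mu(t)}$ is smooth in
$t$ off an interval containing them, then $D_{\mu(t)}u(t)$ is smooth in
$\B$.

{\rm(ii)} The admissible families obtained from $g_n$ in Lemma
\ref{nfold} converge to an admissible family $\hat\phi,\hat\psi$ for
$D_\mu u$, and $\hat\phi=T_{g_\mu}^{-1}\phi$.

{\rm(iii)} $D_0$ is the identity, and $D_\nu D_\mu=D_{\mu+\nu}$.

{\rm(iv)} Let $u$ be fixed, and let $\mu$ depend on a parameter $s$ in
such a way that
$\partial_s\ln g_\mu=\int(\kappa-k)^{-1}\rd\nu(\kappa)$ on $\Gamma$. Then
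\begin{equation}\label{var}
\partial_s\,\partial\ln\tau_\mu=\int\rho(\kappa;D_\mu u)\rd\nu(\kappa).
\end{equation}
\end{theorem}

\pf (i) Let $t$ range over a compact interval. For each $y_0$, use the
gauge in which $\phi(k)=1$ at the point $(0,y_0)$. Shrink the
neighbourhood of $J$ once, if necessary. By Lemma \ref{bloch}(iii), the
functions $\phi,\psi$ and all their derivatives are then bounded on
$[0,4\pi]\times[y_0-1,y_0+1]$, uniformly in $k$, $y_0$ and $t$. So all
derivatives of $\tau_\mu$ are uniformly bounded on the segment
$[0,2\pi]\times\{y_0\}$.

It remains to bound $\tau_\mu$ from below on that segment. Suppose that
it tends to zero along a sequence $(x_n,y_n,t_n)$, with $y_0=y_n$.
Translate $y_n$ to $0$. By the Arzel\`a--Ascoli and Montel theorems, we
may pass to a subsequence along which $x_n$ and $t_n$ converge, and the
potentials and families converge locally with all derivatives. The limit
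potential is in $\B$. The limit family is admissible for it, since the
logarithms of $\phi,\psi$ remain locally bounded for $k\in J$. Its
determinant has a zero, contrary to Theorem \ref{pos}.

(ii) By Theorem \ref{pos} and Lemma \ref{same}, the functions
$\hat\phi_n=T_{g_n}^{-1}\phi$ converge to $T_{g_\mu}^{-1}\phi$. The
convergence is locally uniform for $k$ inside $\Gamma$, with all
derivatives. The reflection interchanges the two formulas (\ref{hat}) and
replaces $g_n$ by $1/g_n$, which converges to $g_{-\mu}$. So the
$\hat\psi_n$ converge as well. The limits are Bloch solutions of
(\ref{heat}) for $D_\mu u$. They are nonnegative for $k\in J$, and their
product has mean $1$. As in Lemma \ref{step}, they are positive.

(iii) By (ii), the kernels $\hat\Omega_n$ converge to $\hat\Omega$. So
Lemma \ref{nfold}(ii) gives
\begin{equation}\label{coc}
\tau(g_\mu g')=\tau_\mu\,\hat\tau(g')
\end{equation}
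for every $g'$ of the form (\ref{rat}). Letting $g'\to g_\nu$ gives
$\tau_{\mu+\nu}=\tau_\mu\hat\tau_\nu$. Also $\tau_0=1$.

(iv) In (\ref{coc}) take
$g'=(k-\kappa-\varepsilon)/(k-\kappa)=1+\varepsilon/(\kappa-k)$. Then
\[
\frac{\tau(g_\mu g')}{\tau_\mu}
=\varepsilon\,\hat\Omega(\kappa,\kappa+\varepsilon)
=1+\varepsilon\hat R(\kappa,\kappa)+O(\varepsilon^2).
\]
So the derivative of $\ln\tau$ at $g_\mu$ in the direction
$g_\mu/(\kappa-k)$ is $\hat R(\kappa,\kappa)$. Integrate this against
$\nu$, and use $\partial\hat R(\kappa,\kappa)=\rho(\kappa;D_\mu u)$.
\epf

\section{The generalized Darboux transformation for the periodic
KPIIESCS}

Let $\|\mu\|$ denote the total variation of $\mu$.

\begin{theorem}\label{main}
Let $c_j,\kappa_j$, $j=1,\dots,m+N$, be arbitrary smooth real functions
on $I$, and put
\[
\mathbf s=(c_j,\kappa_j)_{j=1}^m,\qquad
\mathbf s'=(c_j,\kappa_j)_{j=1}^{m+N}.
\]
Let $\mu_0$ be any finite real measure with compact support, and put
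\begin{equation}\label{mu}
\mu(t)=\mu_0-4\sum_{j=m+1}^{m+N}\int_0^tc_j(s)\,\delta_{\kappa_j(s)}\rd s .
\end{equation}
Then $\tau_{\mu(t)}>0$ on $\R^2\times I$, and
\[
u\mapsto\hat u=D_{\mu(t)}u=u+2\partial^2\ln\tau_{\mu(t)}
\]
is a bijection from the solutions of type $\mathbf s$ onto the solutions
of type $\mathbf s'$. Its inverse is $D_{-\mu(t)}$. The sources of
$\hat u$ are $\hat\phi(\kappa_j)$ and $c_j\hat\psi(\kappa_j)$. For every
$t\in I$,
\begin{equation}\label{est}
\sup_{y\in\R}\ \big\langle\,|\partial^{-1}(\hat u-u)|\,\big\rangle
\le4\,\|\mu(t)\| .
\end{equation}
\end{theorem}

\pf It suffices to treat compact subintervals of $I$, so one interval $J$
serves for all $t$. By Theorems \ref{pos} and \ref{group}(i), the
determinant is positive and $\hat u$ is smooth in $\B$. It has zero mean.

Fix $t_0$, and first keep the measure equal to $\mu(t_0)$. Choose
$g_n\to g_{\mu(t_0)}$ whose zeros and poles avoid
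$\kappa_1(t_0),\dots,\kappa_m(t_0)$. By Lemma \ref{nfold} and repeated
use of Theorem \ref{one}, the function $u+2\partial^2\ln\tau(g_n)$
satisfies (\ref{type}) at $t=t_0$.

Now let $n\to\infty$. The potentials converge with all derivatives, by
(\ref{lim}) and Theorem \ref{pos}. The densities converge with their
$x$-derivatives, by Theorem \ref{group}(ii). Hence
$U(t)=D_{\mu(t_0)}u(t)$ satisfies (\ref{type}) at $t=t_0$.

At $t=t_0$ we have $\hat u=U$. The chain rule and (\ref{var}) give there
\[
\hat u_t=U_t-8\sum_{j=m+1}^{m+N}c_j\,\partial\rho(\kappa_j;\hat u).
\]
Since $t_0$ is arbitrary, $\hat u$ is a solution of type $\mathbf s'$.

Next apply what has been proved to any solution of type $\mathbf s'$,
with the measure $-\mu(t)$. The added sources are $(-c_j,\kappa_j)$ for
$j>m$, and they cancel the last $N$ terms of the equation. So
$D_{-\mu(t)}$ maps type $\mathbf s'$ to type $\mathbf s$. By Theorem
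\ref{group}(iii), the two maps are inverse to each other.

Finally, integrating (\ref{var}) along the path $s\mu$, $0\le s\le1$,
gives
\[
\partial^{-1}(D_\mu u-u)
=2\int_0^1\!\!\int\big(\rho(\kappa;D_{s\mu}u)-1\big)\rd\mu(\kappa)\rd s .
\]
As $\rho>0$ and $\av\rho=1$, we have $\av{|\rho-1|}\le2$. This proves
(\ref{est}).
\epf

For $m=0$ and $\mu_0=0$ we obtain the general solution.

\begin{theorem}\label{compl}
{\rm(i)} Let $u,\Phi_j,\Psi_j$, $j=1,\dots,N$, be a periodic solution of
(\ref{kp}) on $\R^2\times I$ with $\av u=0$ and zero-free sources. Let
$(c_j,\kappa_j)_{j=1}^N$ be its type, and put
\[
\mu(t)=-4\sum_{j=1}^N\int_0^tc_j(s)\,\delta_{\kappa_j(s)}\rd s .
\]
There is exactly one solution $v$ of the source-free KPII equation,
smooth in $\B$ on $I$, such that $u=D_{\mu(t)}v$. It satisfies
$v(0)=u(0)$.

{\rm(ii)} Let $u_0$ be real and smooth, with $\av{u_0}=0$ and with
periods $2\pi$ in $x$ and $2\sqrt3\,\pi$ in $y$. For any smooth real
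$c_j,\kappa_j$ on $\R$, equation (\ref{type}) has exactly one smooth
solution of zero mean with these periods and with $u(0)=u_0$. It exists
for all $t\in\R$ and equals $D_{\mu(t)}v$, where $v$ is the KPII solution
with $v(0)=u_0$.
\end{theorem}

\pf Part (i) follows from Lemma \ref{src} and Theorem \ref{main}.

For (ii) we use Bourgain's theorem \cite{Bo} that the equation
$v_t+vv_x+v_{xxx}+\partial^{-1}v_{yy}=0$ is globally well posed in
$H^s(\mathbb T^2)$, $s\ge0$, for real data of zero $x$-mean. Rescaling to
our normalization gives the stated periods and a global smooth solution
$v$. Smooth periodic solutions of KPII are unique, by the $L^2$ energy
estimate for the difference of two of them. The maps $D_{\pm\mu}$ commute
with translations in $y$ and so preserve the period. Theorem \ref{main}
therefore transfers existence and uniqueness to (\ref{type}).
\epf

\noindent{\bf Remark}:

(1) The period in $y$ is fixed only in order to quote \cite{Bo}. For any
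initial value in $\B$ of zero mean, equation (\ref{type}) is solvable on
$I$ if and only if the source-free equation is. Sources of this kind
neither cause nor prevent a breakdown.

(2) The state at time $T$ depends on the history of the sources only
through $\mu(T)$. If $\mu(T)=0$, then $u(T)=v(T)$ exactly. In general,
(\ref{est}) bounds the distance between $u$ and $v$ by
$16\sum_j|\int_0^t|c_j|\rd s|$, whatever the size of the data.

(3) The proofs rest on the maximum principle for the heat equation. They
do not cover the KPI equation, or sources that change sign in $(x,y)$.
The strengths $c_j(t)$ in Theorem \ref{main} may change sign freely.

\medskip
\noindent{\bf Example 1}: moving spectral parameters.

Let $v$ be a source-free solution that is smooth in $\B$ and has zero
mean. Let $a_j(t),b_j(t)$, $j=1,\dots,N$, be arbitrary smooth real
functions. Define $\mu(t)$ by
$\int f\rd\mu=\sum_j\int_{b_j(t)}^{a_j(t)}f(\kappa)\rd\kappa$. Then
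$g_\mu$ is the rational function in (\ref{rat}), and $\mu(t)$ has the
form (\ref{mu}). Hence
\[
u=v+2\partial^2\ln
\frac{\det\big(\Omega(b_i(t),a_j(t))\big)}
{\det\big((a_j(t)-b_i(t))^{-1}\big)}
\]
is a periodic solution of degree $2N$. Its type consists of the pairs
$(-\dot a_j/4,a_j)$ and $(\dot b_j/4,b_j)$. The quotient extends to a
smooth positive function across all coincidences of the parameters.

This is the periodic counterpart of (\ref{xz}), with the arbitrary
functions in the spectral parameters. For $N=1$, constant $b$ and
$a(t)\ne b$, write $\Omega=\Omega(b,a(t))$. We obtain the solution of
degree one
\[
u=v+2\partial^2\ln|\Omega|,\qquad
\Phi_1=\partial_a\phi(a)-\phi(a)\frac{\partial_a\Omega}{\Omega},\qquad
\Psi_1=-\frac{\dot a\,\psi(b)}{4\,\Omega}.
\]

\medskip
\noindent{\bf Example 2}: waves of small amplitude.

Let $u=\varepsilon\cos(\xi x+\eta y)$, where $\xi$ is a nonzero integer.
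Solving (\ref{heat}) to first order in $\varepsilon$ gives
\[
\rho(\kappa;u)=1+\frac{2\xi^2\,u}{(\eta-2\kappa\xi)^2+\xi^4}
+O(\varepsilon^2).
\]
By (\ref{var}),
\[
D_\mu u=\varepsilon\cos(\xi x+\eta y+\theta)+O(\varepsilon^2),\qquad
\theta=\int\frac{4\xi^3\rd\mu(\kappa)}{(\eta-2\kappa\xi)^2+\xi^4}.
\]
For $\xi=1$, the phase $\theta$ is a multiple of the Poisson integral of
$\mu$. So different measures give different transformations.

For the measures of Example 1, $e^{i\theta}$ is a rational function of
$\eta$. For $\mu=s\delta_\kappa$ with $s\ne0$, which corresponds to a
source with a fixed exponent, it has essential singularities. Such a
source cannot be produced by finitely many of the steps in Lemma
\ref{step}, so the limit $N\to\infty$ is needed in Theorem \ref{compl}.

\begin{thebibliography}{99}

\bibitem{M87} Mel'nikov V K 1987 Commun. Math. Phys. 112 639--652

\bibitem{M89} Mel'nikov V K 1989 Commun. Math. Phys. 126 201--215

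\bibitem{DCZ} Deng S F, Chen D Y and Zhang D J 2003 J. Phys. Soc. Japan
72 2184--2192

\bibitem{XZ} Xiao T and Zeng Y B 2004 Generalized Darboux transformations
for the KP equation with self-consistent sources, J. Phys. A 37 7143
(arXiv:nlin/0412070)

\bibitem{LLJZ} Liu X J, Lin R L, Jin B and Zeng Y B 2009 J. Math. Phys.
50 053506

\bibitem{CDM} Chvartatskyi O, Dimakis A and M\"uller-Hoissen F 2016 Lett.
Math. Phys. 106 1139 (arXiv:1510.05166)

\bibitem{GT} Grinevich P G and Taimanov I A 2008 Spectral conservation
laws for periodic nonlinear equations of the Melnikov type,
arXiv:0801.4143

\bibitem{KY} Khasanov A B and Yakhshimuratov A B 2010 Theor. Math. Phys.
164 1008--1015

\bibitem{GO} Grinevich P G and Orlov A Yu 1989 in Problems of Modern
Quantum Field Theory (Berlin: Springer) 86--106

\bibitem{BPP} Boiti M, Pempinelli F and Pogrebkov A K 2016 KPII:
Cauchy--Jost function, Darboux transformations and totally nonnegative
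matrices, arXiv:1611.04198

\bibitem{SW} Segal G and Wilson G 1985 Publ. Math. IH\'ES 61 5--65

\bibitem{K} Kotani S 2018 Construction of KdV flow I. Tau function via
Weyl function, arXiv:1803.03056

\bibitem{KKZ} Kong X, Kotani S and Zhang S 2026 Global flows for the KdV
hierarchy with initial conditions having no restriction on Schr\"odinger
spectra, arXiv:2611.29422

\bibitem{McK} McKean H P 1986 Rev. Mat. Iberoamericana 2 235--261

\bibitem{KV} Killip R and Vi\c{s}an M 2019 Ann. of Math. 190 249--305

\bibitem{Si} Sinai Ya G 1991 J. Stat. Phys. 64 1--12

\bibitem{Ar} Aronson D G 1968 Ann. Scuola Norm. Sup. Pisa 22 607--694

\bibitem{MS} Matveev V B and Salle M A 1991 Darboux Transformations and
Solitons (Berlin: Springer)

\bibitem{Bo} Bourgain J 1993 Geom. Funct. Anal. 3 315--341

\end{thebibliography}
\end{document}
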